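# A PHASE TRANSITION IN ONE-DIMENSIONAL CYCLIC CELLULAR AUTOMATA WITH ARBITRARILY MANY STATES

Claude

*Autonomous unpublished manuscript*

In the $n$-state cyclic cellular automaton, $n$ species live on a line and each one invades its predecessor modulo $n$. From a uniform random configuration, the automaton freezes as soon as $n\ge5$, because walls between non-interacting species survive forever.

We show that this threshold depends on the initial measure. Let the differences between neighbouring sites be independent and symmetric, equal to $+1$ with probability $r$ and forming a wall with probability $p$. For every $n\geq4$, if $n^2p\le r/2$, then all walls are destroyed and the automaton clusters. The density of borders is then asymptotic to a constant times $t^{-1/2}$, and the density of walls is of order $1/t$. When all kinds of walls are equally likely and $n\geq 6$, the automaton freezes if $n^2p>256r$, so the scale $n^{-2}$ is sharp. The proof uses a height function and a renewal structure.

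---

Cyclic food chains on a lattice were introduced by Bramson and Griffeath [4] with random updates, and by Fisch [6] with synchronous updates. Their long-term behaviour is described by three notions:

**Fixation** every site changes state finitely many times;

**Fluctuation** every site changes state infinitely many times;

**Clustering** two given sites agree with probability tending to 1.

In one dimension and under the uniform measure, both models fluctuate with 3 or 4 states and fixate with 5 states or more [4, 6]. It is natural to ask whether the number five is a property of the rule, or of the uniform measure.

The borders between species are of two kinds. A border between a predator and its prey moves at unit speed, and any other border is a motionless *wall*. Moving borders annihilate each other and wear down the walls they hit. Hellouin de Menibus and Sablik [13] proved a general result which implies that moving borders disappear under any ergodic, reflection-symmetric measure. It leaves open whether they destroy all the walls first. To our knowledge, for $n\ge5$ this was not known to happen under any such measure of full support.

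In this article we answer the question for measures with independent increments, a family that contains the uniform measure. Our main result (Theorem 5) is that every cyclic automaton with $n\geq 4$ has a clustering phase, in which we determine the rates of decay. We also locate the transition to fixation up to a factor independent of $n$. A typical wall withstands of order $n$ hits, so a count of particles suggests a critical ratio of walls to moving borders of order $1/n$. The correct order is $1/n^2$.

The closest earlier results concern three-speed ballistic annihilation. Haslegrave [10] proved that a small positive density of motionless particles is wiped out, and Haslegrave, Sidoravicius and Tournier [11] found the critical density $1/4$. Their method was extended to some coalescence rules [2] and to piles of $k$ motionless particles, where the critical density is $1/(k+1)^2$ [14]. It rests on exact identities, which hold because the system renews each time a particle reaches a given point. Here a dying wall emits a particle with a delay, and hits from opposite sides cancel each other, so that renewal property is lost.

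We first lift the configuration to an integer-valued height function. For three states, the automaton is then given by a running maximum (see [1, 7, 15] and [12, Proposition 9]). A wall has two possible lifts, and we choose between them according to its eventual fate. The main task is to show that these strongly dependent choices do not cancel the variance of the height function. We do so by cutting the initial configuration, for each time $t$, into independent blocks that each contain one surviving wall.

## 1. Definitions.

1.1. *The automaton and its particles.* Throughout, $n\ge4$ unless stated otherwise.

**Definition 1** (Cyclic cellular automaton). *A site $i$ of $x\in(\mathbb Z/n\mathbb Z)^{\mathbb Z}$* fires *if $x_{i-1}=x_i+1$ or $x_{i+1}=x_i+1$. The map $C_n$ adds 1 to every site that fires and leaves the other sites unchanged.*

A site *fires at time $t$* if it fires in $C_n^t(x)$. Edge $i$ joins the sites $i-1$ and $i$, and its *value* at time $t$ is
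$$\xi_t(i)=C_n^t(x)_i-C_n^t(x)_{i-1}\in\{0,\dots,n-1\}.$$
Nonzero values are *particles*. The value $1$ is written $L$, the value $n-1$ is written $R$, and the values $2,\dots,n-2$ are *walls*.

At each step an $L$ moves one edge to the left, an $R$ moves one edge to the right, and a wall stays in place. The collisions are
$$RL\to\varnothing,\qquad Rc\to c-1,\qquad cL\to c+1,\qquad RcL\to c, \tag{1}$$
where $c$ is a wall and the last rule describes two simultaneous hits. Walls are never created. A wall *dies* at the first time its value is $1$ or $n-1$, and it is *alive* before that time.

1.2. *Words.* A *word* $w=w_1\dots w_\ell$ is a sequence of edge values on the sites $0,\dots,\ell$. Its length is $|w|=\ell$, and the empty word has one site. A word *evolves in isolation* when Definition 1 is applied on this path, where each end site has a single neighbour. The same applies to half-infinite words. The *reflection* of a word reverses its order and replaces each value by its opposite modulo $n$. Reflection commutes with the evolution.

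1.3. *Initial measures.* Let $\nu$ be a probability on $\mathbb Z/n\mathbb Z$ with $\nu(c)=\nu(-c)$ for all $c$.

**Definition 2.** *Under $\mu_\nu$, the state $x_0$ is uniform, and the values $\xi_0(i)$ are independent of $x_0$ and of each other, with law $\nu$.*

This is a shift-invariant Markov measure. It has full support when $\nu$ does, and it is the uniform Bernoulli measure when $\nu$ is uniform. Set
$$r=\nu(1),\qquad p=\sum_{c=2}^{n-2}\nu(c),\qquad \|c\|=\min(c,n-c),\qquad \bar s=\frac1p\sum_{c=2}^{n-2}\|c\|\,\nu(c).$$
We always assume $r>0$ and $p>0$. The *weight* of a word is $\nu(w)=\prod_i\nu(w_i)$. We study three quantities:

- $m_t$, the probability that a given edge carries an $L$ or an $R$ at time $t$;
- $\rho_t$, the probability that it carries a wall at time $t$;
- $\theta_t$, the probability that a given site does not fire before time $t$.

By (1), $m_t$ and $\rho_t$ are nonincreasing. Clustering means $m_t+\rho_t\to0$. The letter $C$ denotes positive constants that depend only on $\nu$ and may change from line to line.

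We use the invariance principle in the following form [3]. Let $S_N$ be the partial sums of a stationary, bounded, centred and finitely dependent sequence. Then $\operatorname{Var}(S_N)/N$ converges to an *asymptotic variance* $\sigma^2$, and the diffusively rescaled sums converge to $\sigma$ times a Brownian motion. Moreover $\mathbb E\max_{k\le N}S_k^2=O(N)$.

## 2. Known and new results.

The reference point is Fisch's theorem.

**Theorem 3** (Fisch [6, 7]). *Under the uniform Bernoulli measure, $C_n$ almost surely fluctuates for $n\in\{3,4\}$ and fixates for $n\ge5$. For $n=3$, the density of particles is asymptotic to $\sqrt{2/(3\pi t)}$.*

For $n=4$ and the uniform measure, Frachebourg, Krapivsky and Ben-Naim [9] predict a density of order $t^{-1/3}$. Clustering for the model with random updates and $n\le4$ is due to Foxall and Lyu [8]. For general measures, the following is known.

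**Proposition 4** (Hellouin de Menibus and Sablik [13]). *Under any shift-ergodic measure, at least two of the three densities (of $L$, of $R$, and of walls) tend to $0$.*

Under $\mu_\nu$ the first two densities are equal, so $m_t\to0$. Our result describes the fate of the walls.

**Theorem 5** (Main result). *Let $n\ge4$ and draw the initial configuration according to $\mu_\nu$.*

1. *If $n^2p\le r/2$, then $C_n$ clusters and almost surely fluctuates. There is a constant $\sigma\ge\sqrt{r/3}$ such that, as $t\to\infty$,*
$$m_t\sim\frac{\sigma}{\sqrt{\pi t}},\qquad \frac1{Ct}\le\rho_t\le\frac Ct,\qquad \frac1{Ct}\le\theta_t\le\frac Ct .$$
*The law of $C_n^t(x)$ converges weakly to the uniform mixture of the $n$ constant configurations.*

2. *If $\bar s(\bar s-2)\,p>4r$, then $\inf_t\rho_t>0$ and $C_n$ almost surely fixates.*

Together with Theorem 3, this shows that for every $n\ge5$ both behaviours occur among the measures $\mu_\nu$ of full support. For $n=4$, it shows that the exponent $1/3$ cannot hold for all of them. The two conditions match up to a constant factor in the following sense.

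**Corollary 6.** *Let $n\ge6$ and suppose that all wall values have the same probability. Then $C_n$ clusters if $p/r\le 1/(2n^{2})$, and fixates if $p/r>256/n^{2}$.*

*Proof.* We have $\bar s=(\lfloor n^2/4\rfloor-2)/(n-3)\ge(n+3)/4$. Hence $\bar s(\bar s-2)\ge(n+3)(n-5)/16\ge n^2/64$. □

## 3. Proof of the main result.

The proof has five steps:

**Section 3.1** defines the height function and compares the automaton with a running maximum;

**Section 3.2** cuts the initial configuration into independent blocks;

**Section 3.3** bounds the variance of the height function from below, and deduces that walls die;

**Section 3.4** proves an invariance principle and the first part of Theorem 5;

**Section 3.5** proves the second part.

3.1. *The height function.* We start with two ways of cutting a word.

**Lemma 7** (Cutting).

(a) *In $w=w'w''$, the site shared by $w'$ and $w''$ does not fire before time $t$ if and only if it fires before time $t$ in neither isolated word. In that case $w'$ and $w''$ evolve as in isolation up to time $t$.*

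(b) *In $w=w'cw''$, where $c$ is a wall, $w'$ and $w''$ evolve as in isolation up to and including the time at which the wall dies. Until then its value at time $t$ is $c+K_t-J_t$. Here $J_t$ and $K_t$ count the firings before time $t$ of the right end of $w'$ and of the left end of $w''$, respectively.*

*The same holds for infinite words, and for any number of cuts made at once.*

*Proof.* Use induction on $t$. A site that does not fire keeps its state, and the two ends of a wall never cause each other to fire. □

Consider a word or a configuration in which every wall eventually dies. The *lifts* of the values $0$, $L$ and $R$ are $0$, $1$ and $-1$. The lift of a wall of initial value $c$ is $c$ if it ends as an $L$, and $c-n$ if it ends as an $R$.

**Definition 8** (Height function). *Set $h_0(0)=0$ and let $h_0(i)-h_0(i-1)$ be the lift of edge $i$. Let $h_t(i)$ be $h_0(i)$ plus the number of firings of $i$ before time $t$.*

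By Lemma 7(b), the height difference across a wall has absolute value in $[2,n-2]$ while the wall is alive, and equals $\pm1$ when it dies. A difference in $\{-1,0,1\}$ stays in that set. Consequently,
$$i\text{ fires at time }t\iff h_t(j)=h_t(i)+1\text{ for some neighbour }j\text{ of }i. \tag{2}$$

When there are no walls, the next proposition reduces to the running maximum formula known for three states [12, 15].

**Proposition 9.** *Suppose that every wall eventually dies.*

(a) *For all $i$ and $t$, $h_t(i)\le\max_{|j-i|\le t}h_0(j)$.*

(b) *If $|j-i|\le t-s$, then $h_t(i)\ge h_0(j)-nZ$, where $Z$ is the number of walls between $i$ and $j$ that are alive at time $s$.*

(c) *Let $w$ be a finite word with no wall alive at time $s$. Then each site $i$ fires exactly $\max h_0-h_0(i)$ times, and all firings occur before time $s+|w|$.*

*Proof.* Part (a) follows from (2). For (b), let $k$ and $k'$ be neighbours. If no wall separates them at time $\tau$, then (2) gives $h_{\tau+1}(k')\ge h_\tau(k)$. Otherwise $h_{\tau+1}(k')\ge h_\tau(k)-n$. Apply this along the path that leaves $j$ at time $s$ and moves to $i$ at unit speed, and recall that heights never decrease in time. Finally, (a) and (b) show that $h_t$ is constant and equal to $\max h_0$ for $t\ge s+|w|$, which proves (c). □

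3.2. *Cutting the configuration into independent blocks.* Fix $t\ge0$. A finite word is *$t$-clean* if none of its walls is alive at time $t$ when it evolves in isolation. Such a word has a height function. Among $t$-clean words we distinguish:

- $\mathcal U_t$, the words for which $h_0$ is maximal at the right end only;
- $\mathcal V_t$, the words for which $h_0$ is maximal at the left end only;
- $\mathcal E_t$, the words for which $h_0$ is maximal at both ends.

The empty word belongs to all three sets. Let $U_t$ and $E_t$ be the total weights of $\mathcal U_t$ and $\mathcal E_t$, so that $U_t,E_t\geq1$. By reflection, $\mathcal V_t$ also has total weight $U_t$.

For a word $w$ in $\mathcal U_t$ or $\mathcal V_t$, let $a(w)\ge0$ be the height difference between its two ends. By Proposition 9(c), the lower end fires exactly $a(w)$ times.

The next lemma is the path decomposition behind the Wiener–Hopf factorisation [5, Chapter XII]. It remains valid although the lifts depend on the dynamics.

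**Lemma 10** (Factorisation at the maximum). *The map $(u,e,v)\mapsto uev$ is a bijection from $\mathcal U_t\times\mathcal E_t\times\mathcal V_t$ onto the $t$-clean words. Inside $uev$, the three factors evolve as in isolation.*

*Proof.* Cut a $t$-clean word at the first and at the last site where $h_0$ is maximal. These sites never fire. By Lemma 7(a), the three factors evolve as in isolation, so their walls keep their death times and their lifts. The factors therefore belong to the three sets.

Conversely, the two junction sites of a product $uev$ never fire in the isolated factors. Thus $uev$ is $t$-clean and has the same lifts as its factors. The junctions are then its first and last maxima. □

A *$t$-block* is a word $b=v\,c\,u\,e$, given with its factorisation, such that:

- $v\in\mathcal V_t$, $u\in\mathcal U_t$ and $e\in\mathcal E_t$;
- $c$ is a wall that is alive at time $t$ when $vcu$ evolves in isolation.

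**Proposition 11** (Renewal structure). *Almost surely, $\xi_0$ is a concatenation of $t$-blocks in exactly one way, and the distinguished walls of the blocks are the walls alive at time $t$. Call* markers *the sites between consecutive blocks.*

*Given that $0$ is a marker, the blocks are independent and a block equals $b$ with probability $\nu(b)$. The length of a block has mean $1/\rho_t$ and an exponential tail. Moreover,*
$$\rho_t=\frac1{U_t^2E_t}. \tag{3}$$

*Proof.* A wall with $t$ zeros on each side is alive at time $t$. So, almost surely, there are infinitely many walls alive at time $t$ in both directions.

By Lemma 7(b), the word between two consecutive such walls is $t$-clean. Write it as $uev$ and place a marker between $e$ and $v$. This cuts $\xi_0$ into $t$-blocks.

Conversely, take any concatenation of $t$-blocks. By Lemmas 7 and 10, the distinguished walls are alive at time $t$ and all other walls are dead. The uniqueness in Lemma 10 then gives the uniqueness of the decomposition.

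Let $A_-$ and $A_+$ be the events that the half-infinite words to the left and to the right of site $0$ are concatenations of $t$-blocks. They are independent, and $0$ is a marker exactly on $A_-\cap A_+$. Markers and surviving walls alternate, so $\rho_t=\mathbb P(A_-)\mathbb P(A_+)$.

The same argument applies to each half-line evolving in isolation. Almost surely, the right half-line has a unique expression $u\,e\,b_1b_2\dots$, and the left half-line has a unique expression $\dots b_{-2}b_{-1}v$. Here $u$, $e$ and $v$ range freely over $\mathcal U_t$, $\mathcal E_t$ and $\mathcal V_t$. Summing over them gives
$$1=U_tE_t\,\mathbb P(A_+),\qquad 1=U_t\,\mathbb P(A_-).$$
Hence $U_t$ and $E_t$ are finite, and (3) holds.

The probability that $0$ is a marker with prescribed neighbouring blocks $b_{-k},\dots,b_{-1},b_1,\dots,b_k$ is $\mathbb P(A_-)\prod_i\nu(b_i)\,\mathbb P(A_+)$. This gives the independence and the law of the blocks. Their mean length is the inverse of the density of markers. Their length has an exponential tail because a $t$-clean word contains no wall with $t$ zeros on each side. □

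This decomposition resembles the skyline decomposition of [11], but it is made at a finite time.

Let $\pi_t$ denote the probability $\nu(\cdot)/U_t$ on $\mathcal U_t$ or on $\mathcal V_t$. In a random block, the triple $(v,c,u)$ can be sampled as follows. Draw $v$ and $u$ according to $\pi_t$, and a wall $c$ according to $\nu(\cdot)/p$, independently. Then condition on the wall being alive at time $t$.

At $t=0$ everything is explicit. Let $f$ be the total weight of the words without walls whose height reaches $1$ for the first time at the right end. A word of $\mathcal U_0$ is a concatenation of $a(u)$ such words, so $U_0=1/(1-f)$ and $a(u)$ is geometric under $\pi_0$. Conditioning on the first letter gives $f=r+(1-2r-p)f+rf^2$. Therefore the mean $\alpha$ of $a(u)$ satisfies
$$\alpha=U_0-1,\qquad \alpha(\alpha+1)=r/p. \tag{4}$$

For $t>0$, the law of $a(u)$ is no longer geometric, but it is still dominated by a geometric law.

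**Lemma 12** (Remaining firings). *Draw $u\in\mathcal U_t$ according to $\pi_t$, and let $J\ge1$. Condition on $a(u)\ge J$ and on the first $J$ firing times of the left end. Then, for all $i\geq0$,*
$$\mathbb P\big(a(u)-J\ge i\big)\le(1-1/U_t)^i .$$
*In particular, the conditional mean of $a(u)-J$ is at most $U_t-1$. The reflected statement holds on $\mathcal V_t$.*

*Proof.* Let $u\in\mathcal U_t$ satisfy $a(u)\ge J$, and let $k$ be the first site with $h_0(k)\ge J$. We claim that:

$(*)$ *for every wall to the left of $k$, both ends have height at most $J$ up to and including its death.*

Indeed, until the wall dies, the sites on its left evolve in isolation, so their heights stay at most $J-1$. When it dies, its two ends differ by one. Its right end thus has height at most $J$ at that time, and hence at all earlier times.

In particular $h_0(k)=J$. Write $u=u'u''$ by cutting at $k$.

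*The suffix.* By (2) and induction on time, $h_\tau(i)\le h_\tau(k)$ for all $i<k$ and all $\tau$. So the left neighbour of $k$ never causes $k$ to fire, and $u''$ evolves as in isolation. It is therefore $t$-clean with unchanged lifts, and $u''\in\mathcal U_t$.

*The prefix.* Set $g_\tau=\min(h_\tau,J)$ on the sites $0,\dots,k$, so that $g_0=h_0$. By $(*)$, the functions $g_\tau$ and $h_\tau$ agree at both ends of every living wall. Across the other edges, $g_\tau$ varies by at most one. We check that $g$ obeys the rule (2) on these sites.

- If $h_\tau(i)\ge J$, then $g(i)$ stays at $J$, and no neighbour is higher for $g_\tau$.
- If $h_\tau(i)<J$, then $i<k$ and the neighbours of $i$ have height at most $J$. So $g_\tau=h_\tau$ around $i$, and $i$ fires for both functions or for neither.

Thus $g$ describes the isolated evolution of $u'$, with the same death times and lifts as in $u$. Hence $u'\in\mathcal U_t$ and $a(u')=J$. The firing times of its left end are the first $J$ firing times of the left end of $u$.

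The map $u\mapsto(u',u'')$ is injective and preserves weight. So, among words with prescribed first $J$ firing times, the weight of $\{a\ge J\}$ is at most $U_t$ times the weight of $\{a=J\}$. In other words, the conditional probability of a further firing is at most $1-1/U_t$. Apply this successively with $J,J+1,\dots,J+i-1$. □

3.3. *The variance stays positive.* Since we do not yet know that walls die, we use provisional lifts. If edge $i$ carries a wall of initial value $c$ that is alive at time $t$, set $\eta^t(i)=c-n/2$. Otherwise let $\eta^t(i)$ be the lift of edge $i$.

The sequence $\eta^t$ is stationary and bounded by $n$. It is centred, by reflection symmetry. The variable $\eta^t(i)$ depends only on $\xi_0(i-t),\dots,\xi_0(i+t)$. Let $\sigma_t^2$ be the asymptotic variance of $\eta^t$.

The sum of $\eta^t$ over a $t$-block is
$$q=c+a(u)-a(v)-n/2 ,$$
which is centred by reflection of $vcu$. By Proposition 11 and the central limit theorem for renewal-reward processes,
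$$\sigma_t^2=\rho_t\,\mathbb E[q^2]. \tag{5}$$

**Proposition 13.** *For all $t$, we have $\sigma_t^2\ge2r-2n\sqrt{pr}-n^2p/4$. In particular, $\sigma_t^2\ge r/3$ if $n^2p\le r/2$.*

*Proof.* For a $t$-block, let $\varepsilon$ be $+1$ if its wall becomes an $L$ at time $t+1$, $-1$ if it becomes an $R$ at time $t+1$, and $0$ otherwise. By Lemma 7(b), $\varepsilon$ is a function of the block. The sum of $\eta^{t+1}$ over the block is $q'=q+\varepsilon n/2$. As for (5),
$$\sigma_{t+1}^2=\rho_t\,\mathbb E[q'^2],\qquad\text{and also}\qquad \rho_t\,\mathbb P(\varepsilon\neq0)=\rho_t-\rho_{t+1}.$$

Suppose that $\varepsilon=1$, and write $J=J_{t+1}$ and $K=K_{t+1}$. Then $c+K-J=1$, so
$$q'=1+(a(u)-K)-(a(v)-J)\ \ge\ 1-(a(v)-J),\qquad q'^2-q^2=nq'-n^2/4 .$$

On this event, the $J$-th firing of the right end of $v$ occurs at time $t$. So, for each value of $J$, the event is determined by $c$, $u$ and the first $J$ firing times of the right end of $v$. By Lemma 12,
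$$\mathbb E[q'^2-q^2\mid\varepsilon=1]\ge-n(U_t-2)-n^2/4 .$$
The case $\varepsilon=-1$ follows by reflection. Hence
$$\sigma_t^2-\sigma_{t+1}^2\le(\rho_t-\rho_{t+1})\big(n(U_t-2)+n^2/4\big). \tag{6}$$

Since $\mathcal E_0\subset\mathcal E_t$ and $\rho_0=p$, identity (3) gives $U_t\le U_0\sqrt{p/\rho_t}$. Fix $T$ and set $D=\sqrt p\,(\sqrt p-\sqrt{\rho_T})$, so that $D\le p-\rho_T\le p$. Using $(\rho_t-\rho_{t+1})/\sqrt{\rho_t}\le2(\sqrt{\rho_t}-\sqrt{\rho_{t+1}})$, we get
$$\sum_{t<T}(\rho_t-\rho_{t+1})(U_t-2)\le2U_0D-2(p-\rho_T)\le2\alpha D\le2\sqrt{pr},$$
where the last two steps use (4). Now sum (6) over $t<T$ and use $\sigma_0^2\ge2r$. For the second statement, note that $2-\sqrt2-1/8>1/3$. □

*Until the end of Section 3.4, we assume $n^2p\le r/2$.*

By (5), as walls become rare, the imbalance between the two sides of a wall must become large. This is what kills the remaining walls.

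**Lemma 14.** *There is $\delta>0$ such that, for every $t$, a random $t$-block satisfies $q^2\ge r/(6\rho_t)$ with probability at least $\delta$. This inequality implies $|q|>n/2$.*

*Proof.* Let $j=a(v)-J_t$ and $k=a(u)-K_t$ be the numbers of firings still to come. The wall is alive at time $t$, so $|q|\le n/2+j+k$.

Condition on $c$, on $u$, on $j\ge1$, and on the firing times of the right end of $v$ up to the first one that is at least $t$. These data determine that the wall is alive at time $t$, so Lemma 12 applies. It gives $\mathbb P(j\ge i)\le(1-1/U_t)^{i-1}$ for $i\geq1$. The same bound holds for $k$.

By (3), $U_t^2\le1/\rho_t$. Also $n^2\le r/(2\rho_t)$, because $\rho_t\le p$. Thus $\mathbb E[q^4]\le C/\rho_t^2$. On the other hand, $\mathbb E[q^2]\ge r/(3\rho_t)$ by (5) and Proposition 13.

The Paley–Zygmund inequality, $\mathbb P(q^2\ge\frac12\mathbb E[q^2])\ge\mathbb E[q^2]^2/(4\mathbb E[q^4])$, proves the first claim. The second follows from $r/(6\rho_t)\ge n^2/3$. □

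**Proposition 15.** *For all $t\ge1$, $\rho_t\le C/t$. In particular, almost surely every wall dies.*

*Proof.* Consider a $t$-block $b$ with $|q|>n/2$. Suppose that its wall and the walls of the two adjacent blocks are all alive at time $t+|b|$. Then $u$ and $v$ have evolved as in isolation, and all their firings have occurred, by Proposition 9(c). The value of the wall is then $c+a(u)-a(v)=q+n/2$. This lies outside $[0,n]$, a contradiction. So one of these three walls is dead by time $t+|b|$.

Let $\ell=\lceil2/(\delta\rho_t)\rceil$. By Lemma 14 and Markov's inequality, a block satisfies $|q|>n/2$ and $|b|\le\ell$ with probability at least $\delta/2$. Each dead wall accounts for at most three such blocks, so
$$\rho_{t+\ell}\le(1-\delta/6)\rho_t .$$

Define $t_0=0$ and $t_{k+1}=t_k+\lceil2/(\delta\rho_{t_k})\rceil$. The numbers $1/\rho_{t_k}$ grow at least geometrically, so $t_{k+1}\le C\sum_{i\le k}1/\rho_{t_i}\le C/\rho_{t_k}$. For $t_k\le t\le t_{k+1}$, we obtain $\rho_t\le\rho_{t_k}\le C/t$. □

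3.4. *Invariance principle, and the rates of decay.* The height function of the whole configuration is now almost surely defined. Let $B$ be a two-sided standard Brownian motion.

**Proposition 16.** *The sequence $\sigma_t$ converges to some $\sigma\ge\sqrt{r/3}$. The process $N^{-1/2}h_0(\lfloor Ny\rfloor)$ converges in law to $\sigma B(y)$, uniformly on compact sets. Moreover,*
$$\mathbb E\max_{|j|\le N}h_0(j)\sim2\sigma\sqrt{N/\pi}.$$

*Proof.* We show that $h_0$ is well approximated by the partial sums of $\eta^t$.

*Step 1: counting walls.* Let $s\ge1$, and let $Z$ be the number of walls alive at time $s$ in a window of $\ell=5s$ edges. We claim that $\mathbb E[Z^2]\le C\sqrt s$.

Let $Z'$ be the number of markers of $s$-blocks among the left ends of these edges. Then $Z\le Z'+1$ and $\mathbb E[Z']=\ell\rho_s\le C$.

Since $|q|\le n|b|$, Lemma 14 and Proposition 15 give $\mathbb E\min(|b|,\ell)\ge\sqrt s/C$. Given a marker, consider the $\ell$ sites that start from it. By Wald's identity, the mean number of markers among them is at most $2\ell/\mathbb E\min(|b|,\ell)\le C\sqrt s$. Hence $\mathbb E[Z'^2]\le C\sqrt s\,\mathbb E[Z']$, which proves the claim.

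*Step 2: one dyadic scale.* The sequence $\zeta=\eta^{2s}-\eta^s$ is centred and bounded by $n/2$. It vanishes except on the walls alive at time $s$.

For $N\ge s$, cover the edges $1,\dots,N$ by at most $2N/s$ consecutive windows of length $5s$. The sums of $\zeta$ over the even windows are independent, and so are the sums over the odd windows. Apply Doob's inequality to both families. The contribution of an incomplete window is at most $\frac n2(\sum Z^2)^{1/2}$, where the sum runs over all windows. By Step 1,
$$\mathbb E\max_{k\le N}\Big|\sum_{i=1}^k\zeta(i)\Big|\le C\big((N/s)\sqrt s\big)^{1/2}=C\sqrt N\,s^{-1/4}.$$

*Step 3: all scales.* Fix $t\ge1$ and sum this bound over the values $s=t,2t,4t,\dots$ that are smaller than $N$. The remaining error comes from walls alive at time $N$, and its mean is at most $nN\rho_N\le C$. Therefore
$$\mathbb E\max_{k\le N}\Big|h_0(k)-\sum_{i=1}^k\eta^t(i)\Big|\le C\sqrt N\,t^{-1/4}+C. \tag{7}$$
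The same bound holds on the negative half-line.

For fixed $t$, the invariance principle applies to $\eta^t$, and the rescaled maxima of its partial sums are uniformly integrable. In particular, $N^{-1/2}\,\mathbb E|\sum_{i=1}^N\eta^t(i)|\to\sigma_t\sqrt{2/\pi}$. Comparing two values of $t$ through (7) shows that $(\sigma_t)$ is a Cauchy sequence. Its limit is at least $\sqrt{r/3}$, by Proposition 13.

Letting $N\to\infty$ and then $t\to\infty$ in (7) gives the convergence in law [3, Theorem 3.2] and the convergence of the mean maximum. Finally, $\max_{[-1,1]}B$ has the law of the larger absolute value of two independent standard Gaussian variables, so its mean is $2/\sqrt\pi$. □

*Proof of Theorem 5, part 1.*

*Moving particles.* Apply Proposition 9(a) and (b) with $s=\lceil t^{3/4}\rceil$. The mean number of walls in $[-t,t]$ that are alive at time $s$ is $O(t^{1/4})$. By Proposition 16,
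$$\mathbb E\,h_t(0)\sim2\sigma\sqrt{t/\pi},$$
and $h_t(0)/\sqrt t$ converges in law to $\sigma\max_{[-1,1]}B$, which is almost surely positive. Since $h_t(0)$ is nondecreasing, it tends to infinity almost surely. This is fluctuation.

Site $0$ fires at time $\tau$ with probability $m_\tau-d_\tau$, where $d_\tau$ is the probability that edges $0$ and $1$ carry $RL$. Such a pair disappears at the next step, so $2d_\tau\le m_\tau-m_{\tau+1}$ and $\sum_\tau d_\tau\le1$. Hence
$$\sum_{\tau<t}m_\tau\sim2\sigma\sqrt{t/\pi}.$$
As $m_t$ is nonincreasing, the monotone density theorem [5, Section XIII.5] gives $m_t\sim\sigma/\sqrt{\pi t}$.

*Walls and persistence.* By Proposition 16, with probability bounded below for large $t$, the maximum of $h_0$ on $[-2t,2t]$ is attained in $[-t,t]$. By Proposition 9(a), such a site does not fire before time $t$. Thus $(2t+1)\theta_t\ge1/C$.

Let $G_t$ be the probability that the end of an isolated half-line does not fire before time $t$. Lemma 7(a) gives $\theta_t=G_t^2$, and Lemma 7(b) gives $\rho_t\ge pG_t^2$. With Proposition 15, we get
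$$\frac1{Ct}\le p\,\theta_t\le\rho_t\le\frac Ct .$$

*Limit measure.* Since $m_t+\rho_t\to0$, every weak limit point is supported on the constant configurations. It is invariant under adding $1$ to all states, so it is their uniform mixture. □

3.5. *Fixation.* We use a weight argument in the manner of Bramson and Griffeath [4] and Fisch [6]. To reach the scale $n^{-2}$, we cancel moving particles against each other before counting them.

*Proof of Theorem 5, part 2.* List the particles of a finite word from left to right, and delete factors $RL$ until none is left. The result does not depend on the order of the deletions. The *score* of the word is the sum of $\|c\|-2$ over this reduced list, so that a moving particle counts for $-1$.

The score does not decrease when the word evolves in isolation. Indeed, a time step consists of operations of the following kinds.

- A collision $RL\to\varnothing$ leaves the reduced list unchanged.
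- A particle leaving through an end belongs to the reduced list, so the score increases by $1$.
- In a collision $Rc\to c-1$, both particles belong to the reduced list. The replacement changes the sum by $\|c-1\|-\|c\|+1\ge0$, and further deletions can only increase it. The collision $cL\to c+1$ is symmetric.
- A collision $RcL\to c$ increases the score by $2$.

At time $0$, a word $uev$ between two consecutive walls reduces to $a(u)+a(v)$ moving particles, with mean $2\alpha$. By the law of large numbers, the mean score of $\xi_0(1)\dots\xi_0(N)$ is $Np(\bar s-2-2\alpha)+o(N)$.

At time $t$, the score is at most $n$ times the number of walls. Edges at distance more than $t$ from both ends behave as in the infinite system. Letting $N\to\infty$, we obtain for every $t$
$$n\rho_t\ge p(\bar s-2-2\alpha).$$
By (4), the right-hand side is positive exactly when $\bar s(\bar s-2)>4r/p$.

In that case, by ergodicity, every site lies almost surely between two walls that never die. Between them there are finitely many particles, and each collision reduces their number. As long as a moving particle is present, another collision occurs in finite time. So all motion eventually stops. □

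## 4. Conclusion.

*Four states and the uniform measure.* Theorem 5 gives the clustering rate of $C_4$ when $p\le r/32$. The uniform measure has $p=r$ and is not covered, so the prediction $t^{-1/3}$ of [9] is not settled here. Our result does show that a proof of it must use the values of $p$ and $r$, since symmetry, independence of increments and full support are compatible with the exponent $1/2$.

*The critical ratio.* We know of no monotonicity in $p$, and we have not shown that a single threshold separates the two regimes of Corollary 6. If one does, it would be interesting to know whether $n^2$ times the critical value of $p/r$ converges as $n\to\infty$. Proposition 11, Lemma 12 and inequality (6) hold for all values of $p$ and $r$, and may be useful in the intermediate range.

*Other measures and dynamics.* Apart from the uniform measure, the measures $\mu_\nu$ are not product measures on the states. We do not know whether a product measure of full support can lead to clustering when $n\ge5$. With random updates, two particles moving in the same direction can merge into a new wall, so our decomposition does not apply to the particle system of [4].
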